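# Closed-form solutions with uniform relative accuracy for all Lévy-stable distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévy-stable densities describe price fluctuations and anomalous transport, but apart from three cases they are not elementary. Existing approximations are validated numerically, or control the absolute error, or deteriorate in some limit of the parameters. We construct an explicit finite sum of $O(n\ln n)$ terms whose relative error is at most $Ce^{-cn}$. The constants are the same for every real argument, every index $0<\alpha\le2$ and every skewness $-1\le\beta\le1$. The formula needs no fitting, root finding or tabulated data. Its terms are elementary for $\alpha\ge1/2$ and also involve the gamma function for $\alpha<1/2$. An auxiliary saddle function gives an outer solution for the light tail. This is combined with an inner solution in such a way that the remaining error is proportional to the heavy tail, however weak that tail is.

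## I. INTRODUCTION

Sums of independent variables with power-law tails $|x|^{-1-\alpha}$, $0<\alpha<2$, are attracted to the Lévy-stable laws. In economics these laws model price changes [1]. In statistical mechanics their densities $f(x;\alpha,\beta)$ are the propagators of space-fractional diffusion [2]. Likelihoods and rare-event rates depend on $\ln f$, so an approximation should have a small *relative* error even where $f$ is tiny.

The classical analytical tools are the series around $x=0$ and $x=\infty$ [3], whose remainders were estimated in Refs. [4,5]. Arias-Calluari, Alonso-Marroquin and Harré [6] regularized both series for $\beta=0$ and joined them into a uniform solution on the real line. The position and width of their junction are fitted to numerical values of $f$, and no error bound is given. Another series approximation for $\beta=0$ appears in Ref. [7].

Most numerical work starts from Zolotarev's integral [3,8], which is difficult near $\alpha=0,1,2$ and at extreme $x$ [9]. Ament and O'Neil [4] built optimized quadratures with high absolute accuracy for $\alpha\ge0.5$, leaving out $0.9<\alpha<1.1$ for skewed laws. Boyarchenko and Levendorskiĭ [10], whose method is the closest to ours, apply the trapezoidal rule on deformed contours and estimate the absolute error. Their main scheme uses of order $\ln^2(1/\epsilon)$ nodes for a tolerance $\epsilon$. Its cost grows when the admissible cone of contours narrows, as happens for skewed laws near $\alpha=1$.

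More recently, Jiang, Wang and Zhou [11] proved error bounds for sums of Gaussians in the symmetric case, in any dimension. Their weights are values of another stable density, and their step size is proportional to $2-\alpha$. The package of Ref. [12] switches between methods at numerically tuned cutoffs, and its authors report failures of standard software near $\alpha=1$. We know of no formula with a proved relative error bound over the whole stable family.

Our purpose is to supply one. We define an explicit sum $f_n$ of at most $18n\ln n+3$ terms and prove that

$$|f_n(x;\alpha,\beta)-f(x;\alpha,\beta)|\le Ce^{-cn}f(x;\alpha,\beta)\tag{1}$$

for all $n\ge2$, $x\in\mathbb R$, $0<\alpha\le2$ and $-1\le\beta\le1$, with absolute constants $C,c>0$. A relative tolerance $\epsilon$ therefore costs $O(\ln\epsilon^{-1}\ln\ln\epsilon^{-1})$ terms, whatever the parameters.

Several ingredients are borrowed. The double-exponential substitution, with its rate for a fixed integral, is due to Takahasi and Mori [13]. Saddle-point and Mellin representations of $f$ are classical [3]. Rotating the contour and subtracting a known integral are used in Ref. [10], and the pattern "inner plus outer minus overlap" in Ref. [6]. Near $\alpha=2$, the asymptotic splitting of $f$ into a light part and a power law was found in Ref. [14]. What is new is a choice of contours and of overlap that makes the error relative and uniform.

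The paper has two parts. Sections II–IV collect the properties of $f$, the summation rule and the saddle function. Section V then derives the inner and outer expansions, and Sec. VI combines them and proves Eq. (1).

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constants in $O(\cdot)$ are also absolute.

## II. LÉVY-STABLE DISTRIBUTION FUNCTION

We use the parametrization that is continuous at $\alpha=1$ [3,8], with unit scale and zero location:

$$f(x;\alpha,\beta)=\frac1\pi\operatorname{Re}\int_0^\infty\exp\{-ixt-t^\alpha[1+i\beta bL(\ln t)]\}\,dt,\tag{2}$$

$$b=(1-\alpha)\tan\frac{\pi\alpha}2,\qquad L(s)=\int_0^se^{(1-\alpha)t}dt=\frac{e^{(1-\alpha)s}-1}{1-\alpha}.\tag{3}$$

At $\alpha=1$ all expressions are read as limits. Note that $0\le b\le2/\pi$ and $b\le\sin(\pi\alpha/2)$. The following facts are standard [3].

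(i) The density is jointly continuous in $(x,\alpha,\beta)$, and $f(-x;\alpha,\beta)=f(x;\alpha,-\beta)$. If $\alpha<1$ and $\beta=\pm1$, it is positive exactly for $\beta x>-\tan(\pi\alpha/2)$. In all other cases it is positive everywhere.

(ii) For $\alpha<2$ the law is infinitely divisible. Its positive jumps $t$ have Lévy density $\pi^{-1}(1+\beta)\Gamma(1+\alpha)\sin(\pi\alpha/2)\,t^{-1-\alpha}$.

(iii) For $\alpha<1$, put $\tau=\beta\tan(\pi\alpha/2)$ and

$$\rho=\frac12+\frac{\arctan\tau}{\pi\alpha},\qquad\sigma=(1+\tau^2)^{1/(2\alpha)},\qquad X=\frac{x+\tau}\sigma.\tag{4}$$

Then $0\le\rho\le1$. At $X=0$ we have $f=\Gamma(1+1/\alpha)\sin(\pi\rho)/(\pi\sigma)$. For $X>0$ the function $T=\sigma Xf$ has three representations:

$$T=\frac1\pi\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\Gamma(1+\alpha k)\sin(\pi\alpha\rho k)X^{-\alpha k},\tag{5}$$

$$\int_0^\infty TX^{s-1}dX=\frac{\sin(\pi\rho s)\,\Gamma(1-s/\alpha)}{\sin(\pi s)\,\Gamma(1-s)},\qquad-1<\operatorname{Re}s<\alpha,\tag{6}$$

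$$T=\frac a\pi\int_0^{\pi\rho}We^{-W}d\varphi,\qquad W=w\left(\frac{\sin\alpha\varphi}{\alpha\sin\chi}\right)^a\frac{\sin(\chi+\alpha\varphi)}{\sin\chi}.\tag{7}$$

Here $a=\alpha/(1-\alpha)$, $w=(\alpha/X)^a$ and $\chi=\pi\rho-\varphi$.

## III. DOUBLE-EXPONENTIAL SUMS

Integrals will be replaced by the finite sum

$$\mathcal S_n[F]=\frac1n\sum_{|j|\le3n\ln n}F(j/n).\tag{8}$$

We say that $F$ has *size* $M$ if it is analytic in a strip $|\operatorname{Im}v|\le d$, with $d$ an absolute constant, and satisfies there

$$|F(v)|\lesssim M\exp\left(-c\,e^{|\operatorname{Re}v|/3}\right).\tag{9}$$

Multiplying by an analytic factor $O(e^{C|\operatorname{Re}v|})$ does not change the size.

If the integrals of $|F|$ along horizontal lines in the strip are at most $M'$, the infinite trapezoidal sum has error at most $2M'/(e^{2\pi dn}-1)$ [15, Theorem 5.1]. Here $M'\lesssim M$. The nodes omitted from Eq. (8) have $e^{|v|/3}>n$, so they contribute $O(Me^{-cn})$. Therefore

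$$\left|\int_{\mathbb R}F\right|\lesssim M,\qquad\left|\mathcal S_n[F]-\int_{\mathbb R}F\right|\lesssim Me^{-cn}.\tag{10}$$

For integrals along the ray $\mathcal L$ from $0$ to $\infty e^{5\pi i/8}$ we set

$$\zeta(v)=\exp\left(\tfrac{5\pi i}8+v-e^{-v}\right),\qquad\mathcal R_n[H]=\mathcal S_n[H(\zeta(v))\zeta'(v)].\tag{11}$$

Let $\mathcal D$ be the union of the disc $|\zeta|\le1/2$ and the sector $9\pi/16\le\arg\zeta\le11\pi/16$. The map $\zeta(v)$ sends the strip $|\operatorname{Im}v|\le\pi/32$ into $\mathcal D$. To see this, write $r=\operatorname{Re}v$. For $r\le0$ we have $|\zeta|\le\exp(-0.99e^{-r})<1/2$. For $r\ge0$ we have $|\arg\zeta-5\pi/8|\le2|\operatorname{Im}v|$ and $|\zeta|\asymp e^r$.

Suppose that $H$ is analytic on $\mathcal D$ and that $|H(\zeta)|\lesssim M\exp(-c|\zeta|^{1/2})$ there. The same estimates show that $H(\zeta(v))\zeta'(v)$ has size $M$. Consequently,

$$\left|\int_{\mathcal L}H\right|\lesssim M,\qquad\left|\mathcal R_n[H]-\int_{\mathcal L}H\right|\lesssim Me^{-cn}.\tag{12}$$

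## IV. SADDLE FUNCTION

Define

$$\Phi_\alpha(z)=\int_0^z(z-t)(1+t)^{\alpha-2}dt=\frac{(1+z)^\alpha-1-\alpha z}{\alpha(\alpha-1)},\tag{13}$$

and, for $\mu\ge1/2$, the *saddle function*

$$Y(\alpha,\mu)=\operatorname{Im}\int_{\mathcal L}\exp[\mu\Phi_\alpha(\zeta/\sqrt\mu)]\,d\zeta.\tag{14}$$

We show that its integrand decays uniformly, that it represents the light tails exactly, and that it is bounded away from zero.

### A. Decay of the integrand

For $\alpha<2$, the function $\Phi_\alpha(z)/z^2$ is analytic off $(-\infty,-1]$, is bounded near $-1$, and vanishes at infinity. Cauchy's formula around the cut gives

$$\Phi_\alpha(z)=\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha)}\int_1^\infty\frac{z^2}{z+t}\,\frac{(t-1)^\alpha}{t^2}\,dt,\tag{15}$$

where the prefactor is positive. For $z=ue^{i\theta}$,

$$\operatorname{Re}\frac{z^2}{z+t}=\frac{u^2(u\cos\theta+t\cos2\theta)}{|z+t|^2}.$$

In the sector of $\mathcal D$ both cosines are below $-c$, so this is at most $-cu^2/(u+t)$. Equation (13) also gives $\Phi_\alpha(u)\ge u-\ln(1+u)\ge u^2/(2+2u)$. Hence, in that sector,

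$$-\operatorname{Re}\Phi_\alpha(z)\gtrsim\Phi_\alpha(|z|)\gtrsim\frac{|z|^2}{1+|z|}.\tag{16}$$

For $\alpha=2$ this is immediate, since $\Phi_2=z^2/2$. On $|z|\le3/4$ we have $\Phi_\alpha(z)=O(|z|^2)$. Therefore

$$\left|\exp[\mu\Phi_\alpha(\zeta/\sqrt\mu)]\right|\lesssim e^{-c|\zeta|},\qquad\zeta\in\mathcal D,\quad\mu\ge1/2.\tag{17}$$

### B. Relation to the totally skewed density

For $\beta=-1$, Eq. (2) becomes

$$f(x;\alpha,-1)=\frac1\pi\operatorname{Im}\int_0^{i\infty}e^{-xz+\Psi(z)}dz,\qquad\Psi(z)=\frac{z\sin(\pi\alpha/2)-z^\alpha}{\cos(\pi\alpha/2)}.\tag{18}$$

Here $\Psi''(z)=\gamma z^{\alpha-2}$, with $\gamma=\alpha(1-\alpha)/\cos(\pi\alpha/2)>0$. On $(0,\infty)$ the function $\Psi'$ increases towards the right end of the support. When $x$ lies in its range, the saddle point $p$ solves $\Psi'(p)=x$, and we put

$$p=\left[\frac{\sin(\pi\alpha/2)-x\cos(\pi\alpha/2)}\alpha\right]^{1/(\alpha-1)},\qquad\mu=\gamma p^\alpha.\tag{19}$$

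At $\alpha=1$ this reads $p=e^{\pi x/2-1}$. At the point $p(1+z)$, the exponent in Eq. (18) equals $-\mu/\alpha+\mu\Phi_\alpha(z)$.

The integrand is real on $[0,p]$ and decays in the vertical strip above this segment. The path may therefore be replaced by $[p,p+i\infty)$.

It may then be turned to the direction of $\mathcal L$. Indeed, for $\pi/2\le\theta\le5\pi/8$ we have $|ue^{i\theta}+t|^2\le u^2+t^2$. Equation (15) then gives $\operatorname{Re}\Phi_\alpha(ue^{i\theta})\le|\cos2\theta|\operatorname{Re}\Phi_\alpha(iu)$, which also holds for $\alpha=2$. Since $\operatorname{Re}\Phi_\alpha(iu)\sim-u^\alpha/\gamma$, the arc at infinity contributes nothing. We obtain

$$f(x;\alpha,-1)=\frac{p\,e^{-\mu/\alpha}}{\pi\sqrt\mu}\,Y(\alpha,\mu).\tag{20}$$

For $\alpha<1$, let $T_1$ denote the value of $T$ at $\rho=1$ and the same $X$. In the variables of Eq. (4), after reflection, Eq. (20) reads

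$$T_1=\frac{\alpha w\,e^{-(1-\alpha)w}}{\pi\sqrt\mu}\,Y(\alpha,\mu),\qquad\mu=\alpha(1-\alpha)w.\tag{21}$$

### C. Lower bound

By Eq. (17) and dominated convergence, $Y$ extends continuously to the compact set $0\le\alpha\le2$, $0\le\mu^{-1/2}\le\sqrt2$. At $\mu=\infty$ it equals $\sqrt{\pi/2}$. At $\alpha=0$, Hankel's integral gives $\pi\mu^{\mu-1/2}e^{-\mu}/\Gamma(\mu)>0$. At all other points it is positive by Eq. (20) and fact (i). Hence

$$Y(\alpha,\mu)\gtrsim1.\tag{22}$$

## V. FINITE EXPANSIONS

### A. Inner expansion

#### 1. For $1/2\le\alpha\le2$

By reflection we take $x\ge0$. Put

$$K=L(\ln(1+x)),\quad\lambda=(1+x)^{-\alpha},\quad\xi=\frac{x-\beta bK}{1+x},\quad\tilde x=x-(1+\beta)bK.\tag{23}$$

Since $0\le K\le2\sqrt x$, the number $\xi$ is bounded and tends to $1$ uniformly as $x\to\infty$. Thus $\max(\lambda,|\xi|)\asymp1$.

We hold $\lambda$ and $\xi$ fixed and introduce a free skewness $\eta\in[-1,1]$:

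$$\Omega(s)=\frac\xi\lambda e^{(1-\alpha)s}+\eta bL(s),\qquad P(s)=\lambda e^{\alpha s}[1+i\Omega(s)].\tag{24}$$

Under the substitution $t=e^s/(1+x)$ we have $t^\alpha L(\ln t)=\lambda e^{\alpha s}L(s)-Kt$. Equation (2) then gives

$$\frac1{\pi(1+x)}\operatorname{Re}\int_{\mathbb R}e^{s-P(s)}ds=\begin{cases}f(x;\alpha,\beta),&\eta=\beta,\\ f(\tilde x;\alpha,-1),&\eta=-1.\end{cases}\tag{25}$$

The direction in which the contour must move to damp the oscillations is set by the sign of $\Omega$, which can change along the path. We therefore let the contour follow $\Omega$:

$$\vartheta(v)=\frac{\Omega(v)}{2\sqrt{1+\Omega(v)^2}},\qquad s(v)=v-e^{-v}-i\vartheta(v).\tag{26}$$

The inner solution is

$$f_n^{\rm in}(\eta)=\frac{\operatorname{Re}\mathcal S_n[F_\eta]}{\pi(1+x)},\qquad F_\eta(v)=s'(v)\,e^{s(v)-P(s(v))},\tag{27}$$

where $s'=1+e^{-v}-\frac i2[(1-\alpha)\Omega+\eta b](1+\Omega^2)^{-3/2}$. We will show that $F_\eta$ has size $1$ and that $\partial_\eta F_\eta$ has size $\lambda b$.

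*Growth on the real axis.* For real $r$ and complex $u$,

$$\begin{aligned}\Omega(r+u)&=e^{(1-\alpha)u}\Omega(r)+\eta bL(u),\\ P(r+u)&=\lambda e^{\alpha r}\left\{e^{\alpha u}[1+i\eta bL(u)]+i\Omega(r)e^u\right\}.\end{aligned}\tag{28}$$

Let $N(r)=\sqrt{1+\Omega(r)^2}$, so that $|P(r)|=\lambda e^{\alpha r}N(r)$. From Eq. (24),

$$|\xi|e^{(1-\alpha)r}\le\lambda N(r)\,(1+|L(r)|)\le\lambda N(r)\,(1+|r|)\max(1,e^{(1-\alpha)r}).$$

Together with $\lambda N\ge\lambda$ and $\max(\lambda,|\xi|)\gtrsim1$, this gives $\lambda N(r)\gtrsim\min(1,e^{(1-\alpha)r})/(1+|r|)$. In particular,

$$\frac1{N(r)}\lesssim\lambda e^{2|r|}\quad(r\in\mathbb R),\qquad|P(r)|\gtrsim e^{2r/5}\quad(r\ge0).\tag{29}$$

*Damping.* Let $\theta$ be real, with $|\theta|\le1/2$ and $\theta\,\Omega(r)\ge0$. We have $|L(-i\theta)|\le|\theta|$ and $\cos1-1/\pi>1/5$. Equation (28) therefore gives

$$\operatorname{Re}P(r-i\theta)\ge\lambda e^{\alpha r}\left[\tfrac15+\Omega(r)\sin\theta\right].\tag{30}$$

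For $\theta=\vartheta(r)$ we have $\Omega\sin\theta\ge\Omega^2/(5N)$. Hence $\operatorname{Re}P(r-i\vartheta(r))\ge|P(r)|/5$.

*Size of $F_\eta$.* Let $v=r+i\delta$ with $|\delta|\le d$, where $d$ is a small absolute constant. By Eq. (28), $\Omega(v)=\Omega(r)+O(|\delta|N(r))$, so

$$1+\Omega(v)^2=N(r)^2[1+O(|\delta|)].$$

Thus $\vartheta$ is analytic in the strip and $\vartheta(v)=\vartheta(r)+O(|\delta|)$. Moreover $s'(v)=O(e^{|r|})$.

The point $s(v)$ lies within $O(d+e^{-r})$ of $r-i\vartheta(r)$. Equation (28) also shows that $|P'(r+u)|\lesssim|P(r)|$ for $|u|\le2$. After decreasing $d$, there is therefore an absolute $r_0>0$ such that

$$\operatorname{Re}P(s(v))\ge|P(r)|/10\gtrsim e^{2r/5},\qquad r\ge r_0.$$

For $r\le r_0$ we have $\operatorname{Re}s\le C-e^{-r}/2$ and $|s|\lesssim1+e^{-r}$. The identity

$$e^{\alpha s}L(s)=s\int_0^1e^{[\alpha+(1-\alpha)t]s}dt$$

then gives $|P(s)|\lesssim(1+|s|)e^{\operatorname{Re}s/2}\lesssim1$. The two ranges together show that $e^{s-P(s)}$ and $F_\eta$ have size $1$.

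*Change of contour.* The function $e^{s-P(s)}$ is entire. For $r\to+\infty$, join $r$ to $r-i\vartheta(r)$ and then to $s(r)$. Equation (30) and the perturbation estimate above give $\operatorname{Re}P\ge\lambda e^{\alpha r}/10$ on both segments. For $r\to-\infty$, join $s(r)$ vertically to the real axis; on this segment the integrand is $O(e^{\operatorname{Re}s})$. All these contributions vanish, so $\int_{\mathbb R}F_\eta$ equals the integral in Eq. (25). By Eq. (10),

$$|f_n^{\rm in}(\beta)-f(x;\alpha,\beta)|\lesssim e^{-cn}.\tag{31}$$

*Dependence on the skewness.* By Eq. (29), in the strip,

$$\partial_\eta\vartheta=\frac{bL(v)}{2(1+\Omega(v)^2)^{3/2}}=O(\lambda b\,e^{C|r|}).$$

Cauchy's estimate gives the same bound for $\partial_\eta\vartheta'$ once $d$ is halved. At $s=s(v)$ we have $\operatorname{Re}s\le|r|+C$ and $|s|\lesssim e^{|r|}$. Hence $P'(s)=O(e^{C|r|})$ and $(\partial_\eta P)(s)=i\lambda b\,e^{\alpha s}L(s)=O(\lambda b\,e^{C|r|})$. It follows that

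$$\partial_\eta F_\eta=\left\{\partial_\eta s'+s'\left[(1-P'(s))\,\partial_\eta s-(\partial_\eta P)(s)\right]\right\}e^{s-P(s)}$$

has size $\lambda b$. Integrating over $-1\le\eta\le\beta$ shows that $F_\beta-F_{-1}$ has size $(1+\beta)\lambda b$.

Define

$$D=f(x;\alpha,\beta)-f(\tilde x;\alpha,-1),\qquad\Delta=\frac{(1+\beta)\,b}{(1+x)^{1+\alpha}}.$$

Applying Eq. (10) to $F_\beta-F_{-1}$ yields

$$|D|\lesssim\Delta,\qquad|f_n^{\rm in}(\beta)-f_n^{\rm in}(-1)-D|\lesssim\Delta\,e^{-cn}.\tag{32}$$

The error of the difference thus vanishes with the heavy tail, whether $x\to\infty$, $\beta\to-1$ or $\alpha\to2$.

#### 2. For $0<\alpha<1/2$

The Fourier integrand decays more and more slowly as $\alpha\to0$, so here we invert Eq. (6) instead. By reflection we take $X>0$. Write $m=1/\alpha$ and $\kappa=\sin\pi\rho$. We assume $w\ge1$, since the series (5) will serve for $w<1$.

Mellin inversion with $s=-\alpha z$ gives $T=(\alpha/\pi)\operatorname{Im}\int_1^{1+i\infty}GJ\,dz$, where

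$$G(z)=X^{\alpha z}\frac{\Gamma(1+z)}{\Gamma(1+\alpha z)},\qquad J(z)=\frac{\sin\pi\rho\alpha z}{\sin\pi\alpha z}.\tag{33}$$

By Stirling's formula and continuity at $0$, $|\Gamma(1+z)|\asymp|1+z|^{1/2}|e^{z\ln z-z}|$ throughout $|\arg z|\le3\pi/4$. In that sector, therefore,

$$|G(z)|\asymp\left|\frac{1+z}{1+\alpha z}\right|^{1/2}e^{(1-\alpha)\operatorname{Re}h(z)},\qquad h(z)=z\ln\frac zw-z.\tag{34}$$

The saddle point of $h$ is $w$, and the poles of $J$ lie at multiples of $m$. We start the contour near the saddle but away from the poles:

$$\ell=\tfrac14\sqrt{\min(w,m)},\qquad z_0=\begin{cases}w,&\operatorname{dist}(w,m\mathbb Z)\ge\ell,\\ w-2\ell,&\text{otherwise}.\end{cases}\tag{35}$$

Then $w/2\le z_0\le w$ and $\operatorname{dist}(z_0,m\mathbb Z)\ge\ell$. With $z=z_0+\ell\zeta$, define

$$A_k=\frac{(-1)^{k-1}}\pi\sin(\pi\rho k)\,G(km),\qquad H(\zeta)=\frac{\alpha\ell}\pi G(z)\left[J(z)-\rho\,\mathbf 1_{w\ge m}\right].\tag{36}$$

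Move the full vertical line to $\operatorname{Re}z=z_0$, collecting the terms $A_k$ from the poles, and turn its upper half to the direction of $\mathcal L$. For fixed parameters, $G$ decays exponentially and $J$ is bounded at infinity in the regions crossed. Since $J\equiv1$ when $\rho=1$, the result is

$$T=\sum_{1\le k<\alpha z_0}A_k+\operatorname{Im}\int_{\mathcal L}H+\rho\,T_1\mathbf 1_{w\ge m}.\tag{37}$$

We now bound $H$ on $\mathcal D$, where $|\arg z|\le3\pi/4$.

*Bound on $G$.* Put $U=|z-z_0|/\sqrt w$. We have exactly

$$h(z)=h(z_0)+(z-z_0)\ln\frac{z_0}w+z_0\Phi_1\!\left(\frac{z-z_0}{z_0}\right).$$

Since $|z_0-w|\le\sqrt w/2$, the first term is $-w+O(1)$ and the second is $O(U)$. The third term is $O(1)$ on the disc of $\mathcal D$. On the sector we apply Eq. (16) together with

$$z_0\Phi_1\!\left(\frac{U\sqrt w}{z_0}\right)=\int_0^U\frac{w(U-t)}{z_0+t\sqrt w}\,dt\ge\Phi_1(U).$$

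As $\Phi_1(U)/U\to\infty$, we get $\operatorname{Re}h(z)\le-w+C-4U$ on all of $\mathcal D$. The prefactor in Eq. (34) is $O(\ell\sqrt{1+U})$. Hence

$$|G(z)|\lesssim\ell\,e^{-(1-\alpha)w-U}.\tag{38}$$

*Bound on $J$.* For complex $u$, the function $\rho\mapsto\sin\pi\rho u-\rho\sin\pi u$ vanishes at $\rho=0$ and $\rho=1$. Its second derivative is at most $|\pi u|^2\cosh(\pi\operatorname{Im}u)$ in modulus. Also $\rho(1-\rho)\lesssim\kappa$, and $|\sin\pi u|\gtrsim\min(1,\operatorname{dist}(u,\mathbb Z))\cosh(\pi\operatorname{Im}u)$. Therefore

$$|J(z)-\rho|\lesssim\frac{\kappa\,|\alpha z|^2}{\min(1,\operatorname{dist}(\alpha z,\mathbb Z))}.\tag{39}$$

The shape of $\mathcal D$ ensures that $|z-km|\gtrsim|z_0-km|$ for every integer $k$.

*The case $1\le w<m$.* The sum in Eq. (37) is empty, $U=|\zeta|/4$, and $|\alpha z|\le1+|\zeta|$. For $k\ne0$,

$$|z_0-km|\ge\max(m-w,\ell)\gtrsim m-w+\sqrt m.$$

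If the integer nearest to $\alpha z$ is $0$, the right side of Eq. (39) is $O(\kappa(1+|\zeta|)^2)$. In either event,

$$|J(z)|\lesssim\rho+\frac{\kappa m(1+|\zeta|)^2}{m-w+\sqrt m}.$$

In Eq. (38) we may also use $\ell^2\asymp w$ and $e^{\alpha w}\le e$.

*The case $w\ge m$.* Put $q=w/m\ge1$. Then $U=|\zeta|/(4\sqrt q)$, $|\alpha z|\le q(1+|\zeta|)$ and $\operatorname{dist}(\alpha z,\mathbb Z)\gtrsim m^{-1/2}$. By Eq. (34) and $m>2$,

$$\sqrt m\,e^{-(1-\alpha)w}\asymp G(m)\,e^{-(m-1)(q-1-\ln q)}\lesssim G(m)\,qe^{-q}.$$

Equations (38) and (39) now give

$$|H(\zeta)|\lesssim\kappa G(m)\,q^3(1+|\zeta|)^2e^{-q-|\zeta|/(4\sqrt q)}.$$

Here $q^3e^{-q/2}\lesssim1$, while $q/2+|\zeta|/(4\sqrt q)\gtrsim|\zeta|^{2/3}$.

In both cases, therefore, Eq. (12) holds for $H$ with

$$M=\begin{cases}we^{-w}\left(\alpha\rho+\dfrac\kappa{m-w+\sqrt m}\right),&1\le w<m,\\[2mm]\kappa\,G(m),&w\ge m.\end{cases}\tag{40}$$

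Finally, if $km\le w$, then

$$h(km)-h(m)=-\int_m^{km}\ln\frac wt\,dt\le-m(k-1-\ln k).$$

With Eq. (34) and $|\sin\pi\rho k|\le k\kappa$, this bounds every term of the sum in Eq. (37):

$$|A_k|\lesssim Mk^2e^{-k}.\tag{41}$$

### B. Outer expansion

The outer solution comes from replacing $Y$ by

$$Y_n=\operatorname{Im}\mathcal R_n\left[\exp\{\mu\Phi_\alpha(\zeta/\sqrt\mu)\}\right].$$

By Eqs. (12), (17) and (22), $|Y_n-Y|\lesssim e^{-cn}Y$ for $\mu\ge1/2$.

In Eq. (20), the condition $\mu\ge1/2$ means $x\ge x_\alpha$, where

$$x_\alpha=\Psi'\big((2\gamma)^{-1/\alpha}\big).$$

For $x\ge x_\alpha$, let $f_n^{\rm out}(x)$ be the right side of Eq. (20) with $Y_n$ in place of $Y$. If $\alpha<1$ and $x\ge\tan(\pi\alpha/2)$, the density vanishes and we set $f_n^{\rm out}(x)=0$.

For $\alpha<1/2$ and $w\ge m$, define $T_n^{\rm out}$ from Eq. (21) in the same way. There $\mu\ge1-\alpha>1/2$. Consequently,

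$$|f_n^{\rm out}(x)-f(x;\alpha,-1)|\lesssim e^{-cn}f(x;\alpha,-1),\qquad|T_n^{\rm out}-T_1|\lesssim e^{-cn}T_1.\tag{42}$$

## VI. UNIFORM SOLUTION

### A. Summary of the expansions

Table I defines $f_n$. For $\alpha<1/2$ it lists $T_n$, and $f_n=T_n/(\sigma X)$; at $X=0$ we use the exact value in fact (iii). If $x<0$ in rows 1–2, or $X<0$ in rows 3–5, we first apply $(x,\beta)\to(-x,-\beta)$.

**Table I.** The uniform solution.

| Row | Range of $\alpha$ | Condition | Formula |
|---|---|---|---|
| 1 | $1/2\le\alpha\le2$ | $\tilde x<x_\alpha$ | $f_n=f_n^{\rm in}(\beta)$ |
| 2 | $1/2\le\alpha\le2$ | $\tilde x\ge x_\alpha$ | $f_n=f_n^{\rm in}(\beta)+f_n^{\rm out}(\tilde x)-f_n^{\rm in}(-1)$ |
| 3 | $0<\alpha<1/2$ | $w<1$ | $T_n=$ first $n$ terms of Eq. (5) |
| 4 | $0<\alpha<1/2$ | $1\le w<m$ | $T_n=\operatorname{Im}\mathcal R_n[H]$ |
| 5 | $0<\alpha<1/2$ | $w\ge m$ | $T_n=\sum_{1\le k\le n,\ k<\alpha z_0}A_k+\operatorname{Im}\mathcal R_n[H]+\rho T_n^{\rm out}$ |

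In row 2 the term $f_n^{\rm in}(-1)$ is the overlap. Each row contains at most three sums, each with at most $6n\ln n+1$ terms.

### B. Steps to obtain the relative error

It remains to show that the error scales $\Delta$ and $M$ are bounded by constant multiples of $f$ and $T$, respectively.

#### 1. Lower bound for $1/2\le\alpha\le2$

We show that $f\gtrsim\Delta$ for $x\ge0$ by the familiar one-big-jump argument. For $\alpha=2$ there is nothing to prove, because $\Delta=0$.

Let $Z$ have density $f$. By fact (i), $f>0$ on $(-1,1)$. The parameter set is compact and the law depends continuously on the parameters. Hence $\mathbb P(Z\le-1/2)\ge c_0$ for an absolute $c_0>0$, and the family of laws is tight.

By fact (ii), $Z=Z_0+Z_1$ with independent summands, where $Z_1\ge0$ is the compound Poisson sum of the jumps larger than $1/2$. Its intensity $\Lambda$ is $O(1)$. We have

$$\mathbb P(Z_0\le-1/2)\ge c_0,\qquad\mathbb P(Z_0<-B)\le e^\Lambda\,\mathbb P(Z<-B).$$

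For a large absolute $B$, it follows that $\mathbb P(-B\le Z_0\le-1/2)\ge c_0/2$. Keep only this event and the case in which $Z_1$ consists of one jump. This gives

$$f(x;\alpha,\beta)\gtrsim\frac{(1+\beta)\sin(\pi\alpha/2)}{(x+B)^{1+\alpha}}\gtrsim\Delta\tag{43}$$

for almost all $x>0$, and hence for all $x\ge0$ by continuity. Since $|D|\lesssim\Delta$, we also obtain

$$f(\tilde x;\alpha,-1)\lesssim f(x;\alpha,\beta).\tag{44}$$

#### 2. Lower bound for $0<\alpha<1/2$

We use the positive integrand of Eq. (7). For $0<\varphi\le\pi\rho/2$ we have $\varphi\le\chi\le\pi-\varphi$, so $\sin\chi\ge2\varphi/\pi$. The ratio $\sin(\chi+\alpha\varphi)/\sin\chi$ is then at most $1+\pi\alpha/2$. It is at least $1-\alpha$, by concavity of the sine on $[\chi,\pi]$. Since $a\asymp\alpha$ and $\sin\alpha\varphi\asymp\alpha\varphi$,

$$W=w\,(\varphi/\sin\chi)^a\,e^{O(\alpha)}.$$

On $\pi\rho/4\le\varphi\le\pi\rho/2$ we have $\sin\chi\asymp\varphi$, so $W=we^{O(\alpha)}$. For $w\le m$ this implies $We^{-W}\asymp we^{-w}$. Hence

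$$T\gtrsim\alpha\rho\,we^{-w},\qquad w\le m.\tag{45}$$

Suppose next that $\kappa>0$. On $0<\varphi\le\kappa/2$ we have $\sin\chi\asymp\kappa$, so $W=te^{O(\alpha)}$ with $t=w(2\varphi/\kappa)^a$. Change to the variable $t$, using $1/a=m-1$, and keep only $t\le t_1=\min(w,m)$:

$$T\gtrsim\kappa w^{1-m}\int_0^{t_1}t^{m-1}e^{-t}dt.$$

Let $t=t_1(1-\delta)$ with $0\le\delta\le1/[2(m-t_1+\sqrt m)]$. The ratio of the integrand to its value at $t_1$ is then at least $\exp[-(m-t_1)\delta-m\delta^2]\gtrsim1$. Therefore

$$T\gtrsim\frac{\kappa\,w^{1-m}\,t_1^m\,e^{-t_1}}{m-t_1+\sqrt m},\tag{46}$$

which is trivially true for $\kappa=0$ as well.

For $w<m$, the right side is the second term of $M$ in Eq. (40), and Eq. (45) covers the first. For $w\ge m$, Stirling's formula shows that the right side is comparable to $\kappa w^{1-m}\Gamma(m)=\kappa G(m)$. Thus

$$T\gtrsim M,\qquad w\ge1.\tag{47}$$

#### 3. Error of the uniform solution

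*Row 1.* By Eq. (23), $\tilde x\ge x-(8/\pi)\sqrt x\ge-2$. The point $x_\alpha$ is continuous in $\alpha$ and lies strictly below the right end of the support of $f(\cdot\,;\alpha,-1)$. So $f(\tilde x;\alpha,-1)$ is positive on the compact set $1/2\le\alpha\le2$, $-2\le\tilde x\le x_\alpha$. Equation (44) then gives $f\gtrsim1$, and Eq. (31) becomes a relative bound.

*Row 2.* By Eqs. (32) and (42),

$$|f_n-f|\lesssim e^{-cn}\,[\Delta+f(\tilde x;\alpha,-1)].$$

By Eqs. (43) and (44), the bracket is $O(f)$.

*Row 3.* Put $y=X^{-\alpha}=\alpha^{-\alpha}w^{1-\alpha}\le e^{1/e}$. Log-convexity gives $\Gamma(1+\alpha k)\le\sqrt{k!}$, so the $k$th term of Eq. (5) is at most $\alpha\rho ky^k/\sqrt{k!}$ in modulus. The remainder after $n$ terms is thus $O(\alpha\rho ye^{-n})$.

It suffices to show $T\gtrsim\alpha\rho y$. If $y$ is below a small absolute constant, this holds because the first term dominates. Otherwise $w\asymp1$, and it follows from Eq. (45).

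*Row 4.* Equations (12), (37) and (47) give $|T_n-T|\lesssim Me^{-cn}\lesssim Te^{-cn}$.

*Row 5.* Equations (12), (37), (41) and (42) give

$$|T_n-T|\lesssim e^{-cn}(M+\rho T_1),\qquad\rho T_1=T+O(M).$$

By Eq. (47), the error is $O(Te^{-cn})$.

This proves the main result.

**Theorem.** *There are absolute constants $C,c>0$ such that the function $f_n$ of Table I satisfies*

$$|f_n(x;\alpha,\beta)-f(x;\alpha,\beta)|\le Ce^{-cn}f(x;\alpha,\beta)$$

*for all $n\ge2$, $x\in\mathbb R$, $0<\alpha\le2$ and $-1\le\beta\le1$.*

## VII. CONCLUSIONS

The uniform solution of Ref. [6] has been replaced by one that covers every skewness, contains no fitted quantity, and has a proved rate of convergence in relative error. One bound covers the heavy tails, the light tails, the end of a one-sided support, and every joint limit in which $\alpha\to0,1,2$ or $\beta\to\pm1$.

Three consequences follow once $Ce^{-cn}\le1/2$:

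- The function $f_n$ is positive wherever $f$ is positive, and zero elsewhere.
- The log-likelihood per observation, wherever it is finite, is reproduced to within $2Ce^{-cn}$. This holds for all values of the four stable parameters, because changes of scale and location preserve relative errors.
- Any solution of the space-fractional diffusion equation obtained by convolving the stable propagator with nonnegative data is reproduced with relative error at most $Ce^{-cn}$, at every position and time.

The result has limits. We have not evaluated $C$ and $c$. The formula does not use them, but certifying a given tolerance would. The theorem assumes exact arithmetic, and an implementation must handle the cancellation in $f_n^{\rm in}(\beta)-f_n^{\rm in}(-1)$. No numerical experiments were made, so we make no claim about running times at fixed precision. Whether the factor $\ln n$ in the number of terms can be removed is left open.
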